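\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title{All realizations of the associahedron as a generalized permutahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hohlweg and Lange obtained an associahedron with integer coordinates from each orientation of the Coxeter graph $A_{n-1}$. We extend their algorithm to \emph{marked} orientations and prove that, up to a permutation of the coordinates, it then produces the normal fan of every associahedron that is a generalized permutahedron. There are $n!\,a_n$ such fans in $\R^n$, where $a_n=1,5,23,105,\dots$ grows like $\bigl((5+\sqrt{17})/2\bigr)^n$. Only $n!\,2^{n-3}$ of them are Cambrian, and these are exactly the ones that can be obtained by removing facets from the permutahedron. We also show that the cyclohedron has essentially one normal fan as a generalized permutahedron of type $A$, and we construct non-Cambrian cyclohedra in type $B$.
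\end{abstract}

\maketitle

\section{Introduction}

An \emph{associahedron} of dimension $n-1$ is a polytope whose non-empty faces, ordered by reverse inclusion, correspond to the sets of pairwise non-crossing diagonals of a convex $(n+2)$-gon $P$. Its vertices are the triangulations of $P$ and its facets are the diagonals. S.~Shnider and S.~Sternberg~\cite{SS} and J.-L.~Loday~\cite{Lo} realized it by removing facets from the permutahedron $\Perm(A_{n-1})$, the convex hull of the permutations of $(1,\dots,n)$. C.~Hohlweg and C.~Lange~\cite{HL} found such a realization, with explicit integer coordinates, for every orientation of the Coxeter graph $A_{n-1}$, and they treated the cyclohedron in the same way in type $B$. The normal fans of their polytopes are the Cambrian fans of N.~Reading~\cite{Re}.

This construction has since been extended to finite Coxeter groups by C.~Hohlweg, C.~Lange and H.~Thomas~\cite{HLT}, and to arbitrary seeds of finite type by C.~Hohlweg, V.~Pilaud and S.~Stella~\cite{HPS}. All lattice quotients of the weak orders of types $A$ and $B$ were realized in~\cite{PS,PPR}, and the quotients of type $A$ that come from removing facets were determined in~\cite{APR}. The associahedra of~\cite{HL} were classified up to isometry in~\cite{BHLT}. C.~Ceballos, F.~Santos and G.~M.~Ziegler~\cite{CSZ} classified them up to linear isomorphism of normal fans and compared them with a second large family due to Santos.

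The associahedra of~\cite{HL} are \emph{generalized permutahedra} in the sense of A.~Postnikov~\cite{Po,PRW}: every edge is parallel to some $e_i-e_j$ or, equivalently, the normal fan coarsens that of $\Perm(A_{n-1})$. In this article we find all associahedra with this property. They form an exponentially larger family, and the additional fans do not come from lattice quotients.

The results are stated in \S\ref{sse:A} and \S\ref{sse:B} and proved in \S\S\ref{sec:construction}--\ref{sec:cyclo}. In \S\ref{sec:remarks} we discuss the hypotheses and what is left open. Throughout, $n\ge3$ and $[n]=\{1,\dots,n\}$. We write $\one_K$ for the characteristic vector of $K$ and put $x(K)=\sum_{i\in K}x_i$. Normal vectors point inwards, and in type $A$ they are taken modulo $\one_{[n]}$.

\subsection{Associahedra from marked orientations}\label{sse:A}

We first recall the setting of~\cite{HL}. An orientation $\A$ of $A_{n-1}$ amounts to declaring each of $2,\dots,n-1$ to be \emph{up} or \emph{down}; the elements $1$ and $n$ are down. The vertices of $P$ are labelled counterclockwise by $0$, the down elements in increasing order, $n+1$, and the up elements in decreasing order. The down elements form the \emph{lower chain} and the other labels form the \emph{upper chain}. Both $\{0,\dots,k\}$ and $\{k,\dots,n+1\}$ are boundary paths of $P$ that end at $k$.

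For a diagonal $D=\{a<b\}$, the set $K_\A(D)$ consists of the labels on the counterclockwise path from $a$ to $b$, except for $0$, $n+1$, and those of $a,b$ that are down. We shall use the following description by C.~Lange and V.~Pilaud~\cite[\S1]{LP}. Give the triangle $\{a<i<b\}$ the \emph{label} $i$. Then a triangulation $T$ has exactly one triangle $\Delta_i(T)$ with each label $i\in[n]$. If $D\in T$ is directed from its smaller to its larger endpoint, then $K_\A(D)$ is the set of labels of the triangles to the right of $D$.

Now consider a map $\eps\colon\{2,\dots,n-1\}\to\{-,0,+\}$ with $\eps(2)\ne-$ and $\eps(n-1)\ne+$. An element $k$ is \emph{marked} if $\eps(k)\neq0$. Its \emph{target} $u(k)$ lies on the chain that does not contain $k$: it is the largest label below $k$ on that chain if $\eps(k)=-$, and the smallest label above $k$ if $\eps(k)=+$. The \emph{marked diagonal} $D_k=\{k,u(k)\}$ has at least two vertices of $P$ on each side. One side, the \emph{front}, carries precisely the labels $>k$ if $\eps(k)=-$ and the labels $<k$ if $\eps(k)=+$. The other side is the \emph{back}. If $D_k\in T$, then the triangle adjacent to $D_k$ on its front is $\Delta_k(T)$.

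\begin{defn}
The map $\eps$ is a \emph{weak marking} of $\A$ if the diagonals $D_k$ are distinct. It is a \emph{marking} if, in addition, no two of them cross. In both cases we put
\[
K_{\A,\eps}(D)=\begin{cases}
[n]\setminus\{k\}&\text{if $D=D_k$ and $k$ is down,}\\
\{k\}&\text{if $D=D_k$ and $k$ is up,}\\
K_\A(D)&\text{if $D$ is not marked.}
\end{cases}
\]
\end{defn}

Given a marking, we compute a point $M_{\A,\eps}(T)\in\mathbb Z^n$ for each triangulation $T$ in three steps.

\smallskip\noindent\emph{Step 1.} For marked $k$, let $B_k$ be the set of boundary edges on the back of $D_k$. Let $f_k\in B_k$ be the edge containing $u(k)$, and let $f'_k$ be the boundary edge on the front that contains $k$. A marked element $j$ is a \emph{child} of $k$ if $u(j)=k$ and $\eps(j)=\eps(k)$. Define recursively
\[
w_k=n^2+\sum_{j\text{ child of }k}w_j .
\]
For disjoint sets $X,Y$ of boundary edges, put $\kappa(X,Y)=|X||Y|+\sum w_k$, where the sum runs over all marked $k$ for which one of $f_k,f'_k$ lies in $X$ and the other in $Y$.

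\smallskip\noindent\emph{Step 2.} Let $\Delta_i(T)=\{a<i<b\}$. Let $L_i$ be the set of edges of the boundary path from $i$ to $a$ that avoids $b$, and let $R_i$ be that of the path from $i$ to $b$ that avoids $a$. Put
\[
\omega_i(T)=\kappa(L_i,R_i),\qquad
y_i(T)=\begin{cases}\omega_i(T)&\text{if $i$ is down,}\\ n+1-\omega_i(T)&\text{if $i$ is up.}\end{cases}
\]

\smallskip\noindent\emph{Step 3.} For marked $k$, let $m_k=\kappa(B_k,\{f'_k\})-1$. Put $t_k=m_k$ if $k$ is down and $t_k=n+1-m_k$ if $k$ is up. The unmarked diagonals of $T$ cut $P$ into \emph{cells}. The labels of the triangles in a cell are the $k$ for which $D_k\in T$ lies in the cell, together with one further label, the \emph{free label}. Let $M_{\A,\eps}(T)$ be the unique point $x$ such that $x_k=t_k$ whenever $D_k\in T$, and such that $x$ and $y(T)$ have the same sum over the labels of each cell.

\begin{thm}\label{thm:construction}
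Let $\eps$ be a marking of $\A$. The points $M_{\A,\eps}(T)$ are the vertices of an associahedron with integer coordinates. This associahedron is a generalized permutahedron, and its facet $D$ has normal vector $\one_{K_{\A,\eps}(D)}$.
\end{thm}

We denote its normal fan by $\N(\A,\eps)$. For $\eps=0$ the points are the points $M_\A(T)$ of~\cite{HL}. By \cite[Theorem~1.1, Propositions~1.3 and~4.1]{HL}, they are the vertices of the associahedron
\begin{equation}\label{eq:HL}
x([n])=\tbinom{n+1}2,\qquad x(K_\A(D))\ge\tbinom{|K_\A(D)|+1}2\quad\text{for all diagonals $D$,}
\end{equation}
and $\N(\A,0)$ is the Cambrian fan. We use this case as our starting point.

\begin{rem}
Let $n=4$, let all elements be down, and mark only $3$. The resulting associahedron lies in the hyperplane $x([4])=26$ and is given by
\[
x_i\ge1,\quad x_2+x_3\ge3,\quad x_3+x_4\ge3,\quad x_1+x_2+x_3\ge22,\quad x_2+x_3+x_4\ge6,\quad x_3\le18 .
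\]
One sequence of marked examples is known under other names. If $2$ is the only up element and $3,\dots,n-1$ are all marked $-$, we obtain, up to linear isomorphism, the fan of Santos for a triangulation whose diagonals share a vertex~\cite{CSZ}. It is also the fan of the graph cubeahedron of a path~\cite{DHV}.
\end{rem}

Our main result says that the construction misses nothing.

\begin{thm}\label{thm:main}
Let $Q\subset\R^n$ be a generalized permutahedron of dimension $n-1$. Then $Q$ is an associahedron if and only if, after a permutation of the coordinates, its normal fan is $\N(\A,\eps)$ for an orientation $\A$ of $A_{n-1}$ and a marking $\eps$ of $\A$.
\end{thm}

A larger ambient space gives nothing more: by the argument of Lemma~\ref{lem:adjacent}, all but $n$ coordinates would be constant on $Q$. From now on we call a fan \emph{Cambrian} if it equals some $\N(\A,0)$ up to a permutation of the coordinates.

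\begin{thm}\label{thm:count}
The associahedra of Theorem~\ref{thm:main} have exactly $n!\,a_n$ different normal fans, where
\[
a_n=\frac1{\sqrt{17}}\left(\Bigl(\frac{5+\sqrt{17}}2\Bigr)^{n-2}-\Bigl(\frac{5-\sqrt{17}}2\Bigr)^{n-2}\right).
\]
Exactly $n!\,2^{n-3}$ of these fans are Cambrian.
\end{thm}

The classification also gives a converse to the theorem of Hohlweg and Lange.

\begin{prop}\label{prop:cambrian}
Let $Q$ be an associahedron as in Theorem~\ref{thm:main}. The following are equivalent:
\begin{enumerate}
\item[(a)] the normal fan of $Q$ is Cambrian;
\item[(b)] every quadrilateral face of $Q$ is a rectangle;
\item[(c)] $Q$ has the same normal fan as a polytope obtained by removing facet inequalities from $\Perm(A_{n-1})$.
\end{enumerate}
\end{prop}

\subsection{Cyclohedra}\label{sse:B}

The faces of the $n$-dimensional \emph{cyclohedron} correspond to the centrally symmetric sets of non-crossing diagonals of a $(2n+2)$-gon. The cyclohedron is also the graph associahedron of a cycle~\cite{CD}, and as such it is a generalized permutahedron~\cite{Po}. In contrast to the associahedron, it has no other realization of this kind.

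\begin{thm}\label{thm:cycloA}
Let $Q\subset\R^n$ be a generalized permutahedron that is a cyclohedron of dimension $n-1$. After a permutation of the coordinates, the facet normals of $Q$ or of $-Q$ are the vectors $\one_J$, where $J$ runs through the proper cyclic intervals of $[n]$, and the normal fan is that of the graph associahedron of the $n$-cycle.
\end{thm}

In type $B$, markings do give new realizations. An orientation of $A_{2n-1}$ is \emph{symmetric} if, for $2\le k\le 2n-1$, exactly one of $k$ and $\bar k=2n+1-k$ is up. Symmetric orientations correspond to orientations of $B_n$. The permutahedron $\Perm(B_n)$ is the convex hull of the permutations $x$ of $(1,\dots,2n)$ with $x_k+x_{\bar k}=2n+1$ for all $k$.

\begin{thm}\label{thm:cycloB}
Let $\A$ be a symmetric orientation of $A_{2n-1}$ and let $\eps$ be a marking with $\eps(\bar k)=-\eps(k)$. The points $M_{\A,\eps}(T)$ with $T$ centrally symmetric are the vertices of a cyclohedron with integer coordinates whose edges are parallel to edges of $\Perm(B_n)$. If $\eps\ne0$, its normal fan is not the image of a Cambrian fan of type $B_n$ under a signed permutation.
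\end{thm}

For $\eps=0$ this is the cyclohedron of \cite[Theorem~1.5]{HL}. We do not prove a converse in type $B$.

\subsection{About the proofs}

For Theorem~\ref{thm:construction} we stretch the polytope~\eqref{eq:HL} until each marked facet can be cut off by a hyperplane $x_k=t_k$. For Theorem~\ref{thm:main} we use the fact that the edge directions at a vertex of a simple generalized permutahedron form a directed tree~\cite{PRW}. For the polytope~\eqref{eq:HL} these trees are the dual trees of the triangulations, which are the spines of~\cite{LP}. We show that this property characterizes Cambrian fans. In general, some arcs of the dual tree are replaced by pendant arcs. All these replacements can be undone simultaneously, and the marking records them.

\section{The construction and the proof of Theorem~\ref{thm:construction}}\label{sec:construction}

Fix an orientation $\A$ and a marking $\eps$.

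\begin{lem}\label{lem:weighted}
The points $y(T)$ are the vertices of an associahedron $Q_0$ with normal fan $\N(\A,0)$.
\end{lem}

\begin{proof}
Let $T$ and $T'$ differ by a flip in the quadrilateral with labels $a<b<c<d$. Only $\omega_b$ and $\omega_c$ change. Let $X$ and $Z$ be the sets of boundary edges cut off by the sides $\{a,b\}$ and $\{c,d\}$ of the quadrilateral. Note that $\kappa$ is additive in each argument.

If $b$ and $c$ lie on the same chain, the flip from $\{a,c\}$ to $\{b,d\}$ adds $Z$ to $R_b$ and removes $X$ from $L_c$. If they lie on different chains, the flip from $\{a,d\}$ to $\{b,c\}$ adds $Z$ to $R_b$ and adds $X$ to $L_c$. Throughout, $L_b=X$ and $R_c=Z$. In both cases
\[
y(T')-y(T)=\pm\,\kappa(X,Z)\,(e_b-e_c),
\]
and the sign does not depend on $\eps$. Hence $y(T')-y(T)$ is a positive multiple of $M_\A(T')-M_\A(T)$. The linear forms $\langle\,\cdot\,,y(T)\rangle$ on the maximal cones of $\N(\A,0)$ therefore glue to a function that is strictly concave across every wall. This proves the lemma; compare \cite[Theorem~4.1]{HLT}.
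\end{proof}

\begin{lem}\label{lem:separate}
Let $k$ be marked. Then $\omega_k(T)>m_k$ if $D_k\in T$, and $\omega_k(T)<m_k$ otherwise.
\end{lem}

\begin{proof}
By symmetry assume $\eps(k)=-$. Then $B_k$ is the edge set of the path $\{0,\dots,k\}$. Let $F$ be the edge set of the path $\{k,\dots,n+1\}$, so that $f'_k\in R_k\subseteq F$. If $D_k\in T$, then $L_k=B_k$ and $\omega_k(T)\ge m_k+1$. Otherwise $L_k\subseteq B_k\setminus\{f_k\}$, and hence
\[
\omega_k(T)\le m_k+1-\kappa(\{f_k\},\{f'_k\})+\kappa(B_k\setminus\{f_k\},F\setminus\{f'_k\}).
\]
Suppose that $w_j$ contributes to the last term. Then $j\ne k$, and $D_j$ joins a label $>k$ to a label in $\{0,\dots,k\}\setminus\{u(k)\}$. Since $D_j$ does not cross $D_k$, the latter label is $k$. So $j$ is a child of $k$. The last term is therefore at most $(k-1)(n-k)+w_k-n^2<w_k$, whereas $\kappa(\{f_k\},\{f'_k\})\ge w_k+1$.
\end{proof}

\begin{lem}\label{lem:shave}
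Let $F$ be a facet of a simple polytope $Q$. Let $\varphi$ be an affine function that is positive at the vertices of $F$ and negative at all other vertices. Then $Q\cap\{\varphi\le0\}$ is combinatorially equivalent to $Q$. The facet $F$ is replaced by $Q\cap\{\varphi=0\}$, each vertex of $F$ moves along its unique edge that leaves $F$, and the other vertices stay in place.
\end{lem}

\begin{proof}
The hyperplane $\varphi=0$ meets precisely the edges that leave $F$. The new vertex on the edge at $v\in F$ lies on the new facet and on the facets through $v$ other than $F$. So the vertex-facet incidences are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For marked $k$, put $\varphi_k(x)=x_k-t_k$ if $k$ is down and $\varphi_k(x)=t_k-x_k$ if $k$ is up. Then $\varphi_k(y(T))=\omega_k(T)-m_k$. By Lemma~\ref{lem:separate}, we may apply Lemma~\ref{lem:shave} to $\varphi_k$ and the facet $D_k$ of $Q_0$.

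This cut moves a vertex $T\ni D_k$ towards the vertex $T'$ obtained by flipping $D_k$. For $j\ne k$, the diagonal $D_j$ neither equals nor crosses $D_k$, so it belongs to both of $T,T'$ or to neither. Thus the sign of $\varphi_j$ at each vertex is preserved, and we can perform all the cuts in turn. The result is an associahedron $Q$ with the stated facet normals.

For an unmarked $D\in T$, the set $K_\A(D)$ is a union of label sets of cells. Hence $M_{\A,\eps}(T)$ lies in the affine hull of $Q$ and on the hyperplanes of all facets $D\in T$. So it is the vertex $T$ of $Q$.

Finally, take the dual tree of the cells of $T$ and name each node by the free label of its cell. For each $D_k\in T$, attach a leaf $k$ to the node of the cell containing $D_k$. This is a tree on $[n]$ whose edges are indexed by $T$, and deleting the edge $D$ splits $[n]$ into $K_{\A,\eps}(D)$ and its complement. The basis dual to the facet normals at $T$ therefore consists of vectors $\pm(e_i-e_j)$, one for each edge $\{i,j\}$ of the tree. These are the edge directions of $Q$ at $T$.
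\end{proof}

\section{Tree systems and the proof of Theorem~\ref{thm:main}}\label{sec:classification}

In this section $P$ is not labelled in advance. A diagonal is an \emph{ear} if it has a single vertex of $P$ on one of its sides.

\begin{defn}
A \emph{tree system} is a map $K$ from the diagonals of $P$ to the subsets of $[n]$ with the following properties.
\begin{enumerate}
\item[(S1)] For each triangulation $T$ there is a directed tree $\tau(T)$ on $[n]$, with arcs indexed by the diagonals $D\in T$, such that $K(D)$ is the component of $\tau(T)-D$ containing the head of $D$.
\item[(S2)] If a flip replaces $D\in T$ by $D'\in T'$, then the arc $D'$ of $\tau(T')$ is the reverse of the arc $D$ of $\tau(T)$.
\end{enumerate}
\end{defn}

Under (S1), the vectors $e_i-e_j$ of the arcs $j\to i$ form the basis dual to $(\one_{K(D)})_{D\in T}$. In particular $K$ determines the trees. Property (S2) then says that the determinant of $(\one_{K(D)})_{D\in T}$ in $\R^n/\R\one_{[n]}$ changes sign when $D'$ takes the place of $D$.

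An associahedron $Q$ as in Theorem~\ref{thm:main} defines a tree system. At the vertex $T$, draw an arc $j\to i$ indexed by $D$ if the edge that leaves the facet $D$ has direction $e_i-e_j$. These $n-1$ directions are linearly independent, so the arcs form a tree. The normal of the facet $D$ is constant along all other arcs, so it is the vector $\one_{K(D)}$ described in (S1). Property (S2) holds because an edge is traversed in opposite directions from its two ends.

\subsection{Regular and pendant diagonals}

Fix a tree system $K$.

\begin{lem}\label{lem:adjacent}
If $D,D'\in T$ are sides of a common triangle, then their arcs have a common node.
\end{lem}

\begin{proof}
The diagonals of $T\setminus\{D,D'\}$ leave a pentagon, whose triangulations form a cycle of five flips. Suppose that the two arcs are disjoint. Their node sets are the only two pairs that are not separated by any $K(D'')$ with $D''\in T\setminus\{D,D'\}$. Hence these two pairs support the two arcs in all five triangulations. A flip reverses one arc. It keeps the other, whose set $K$ is unchanged. But five reversals cannot restore both arcs.
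\end{proof}

Let $D\in T$ have $p$ and $q$ vertices of $P$ on its two sides, so that $p+q=n$. By Lemma~\ref{lem:adjacent}, the $p-1$ diagonals of $T$ on one side lie in a single component of $\tau(T)-D$, and so do the $q-1$ diagonals on the other side. This leaves two cases.
\begin{itemize}
\item The two components correspond to the two sides, and they have $p$ and $q$ nodes. We call $D$ \emph{regular}. All ears are regular.
\item We have $p,q\ge2$, and one component is a single node $k_D$. We call $D$ \emph{pendant}. The other node $r_D(T)$ of the arc $D$ is its \emph{foot}.
\end{itemize}
The size of $K(D)$ decides between the cases, so neither the case nor $k_D$ depends on $T$.

\begin{lem}\label{lem:shape}
The tree $\tau(T)$ is obtained from the dual tree of the dissection of $P$ by the regular diagonals of $T$ by attaching each pendant arc $D$ to the node of the cell that contains $D$.
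\end{lem}

\begin{proof}
Delete the pendant arcs and their leaves. At least two arcs remain, because $T$ has two ears. Each of them splits the others in the same way as in the dual tree. This information determines a tree: two edges are adjacent if and only if no third edge separates them, and the inner nodes are the maximal sets of pairwise adjacent edges. A pendant arc lies, for each regular arc, in the component corresponding to the side that contains it. This locates its foot.
\end{proof}

\subsection{Systems without pendant diagonals}

\begin{prop}\label{prop:regular}
If all diagonals are regular, then $P$ can be labelled according to an orientation $\A$ so that $K=K_\A$ after a permutation of $[n]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shape}, the nodes of $\tau(T)$ are in bijection with the triangles of $T$, and $K(D)$ is the set of nodes on one side of $D$. A flip of another diagonal keeps $K(D)$ and keeps the two nodes of the flipped quadrilateral. Hence this side does not depend on $T$. We direct $D$ so that it is the right side. The node $\lambda(\Delta)$ of a triangle $\Delta$ is determined by the sets $K(D)$ of those sides of $\Delta$ that are diagonals, so it does not depend on $T$ either.

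\smallskip\noindent\emph{Step 1: the directions determine $K$ up to a permutation of $[n]$.}
Two crossing diagonals can be written as $a\to c$ and $b\to d$, with $a,b,c,d$ in counterclockwise order. Their arcs are $\lambda(acd)\to\lambda(abc)$ and $\lambda(abd)\to\lambda(bcd)$. By (S2),
\[
\lambda(abd)=\lambda(abc)\qquad\text{and}\qquad\lambda(bcd)=\lambda(acd).
\]
Since the flip graph is connected, the values of $\lambda$ on one triangulation determine all its values. As $K_\A$ is itself a tree system, it now suffices to label $P$ according to some $\A$ so that every diagonal points to its larger label.

\smallskip\noindent\emph{Step 2: pentagons.}
Take five vertices of $P$ and the five diagonals of the pentagon they span. We claim that exactly one of the five vertices has one incoming and one outgoing diagonal.

Triangulate the rest of $P$, and let $N$ be the set of the three nodes of the pentagon. Consider the five vectors $\one_{K(D)\cap N}$ in the Euclidean plane $\R^N/\R\one_N$. If the two diagonals at a vertex are both incoming or both outgoing, their subsets of $N$ are nested and their vectors form an angle of $60^\circ$. Otherwise the subsets are distinct and of equal size, and the angle is $120^\circ$. By (S2), the vectors always turn in the same direction along the cycle of five flips. The five angles therefore add up to a multiple of $360^\circ$, so exactly one of them is $120^\circ$. This proves the claim.

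Following the cycle $v,x,q,p,y$ of diagonals, we obtain this rule for five vertices $v,p,x,y,q$ in clockwise or counterclockwise order:
\begin{equation}\label{eq:rule}
y\to v\to x\quad\Longrightarrow\quad q\to x,\quad q\to p,\quad y\to p .
\end{equation}

\smallskip\noindent\emph{Step 3: the diagonals at one vertex.}
Let $p,q$ be the neighbours of a vertex $v$ of $P$, and list the diagonals at $v$ from $p$ to $q$. By~\eqref{eq:rule}, an outgoing diagonal that precedes an incoming one forces $q\to p$, and an incoming diagonal that precedes an outgoing one forces $p\to q$. So the direction changes at most once along the list.

Call $v$ \emph{mixed} if it does change. Otherwise $v$ is a source or a sink. For mixed $v$, the other vertices split into two boundary paths $\In(v)$ and $\Out(v)$. Each consists of a neighbour of $v$, followed by the other endpoints of the incoming, respectively outgoing, diagonals at $v$. Each has at least two vertices. Applying~\eqref{eq:rule} with $y$ and $x$ the far ends of these paths shows that
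\begin{equation}\label{eq:inout}
\text{every diagonal between $\In(v)$ and $\Out(v)$ points to $\Out(v)$.}
\end{equation}

\smallskip\noindent\emph{Step 4: the labelling.}
Let $v,w$ be mixed with $w\in\Out(v)$. The boundary path $\Gamma=\In(v)\cup\{v\}$ has at least three vertices and avoids $w$. By~\eqref{eq:inout}, its vertices that are not adjacent to $w$ lie in $\In(w)$. A vertex of $\Gamma$ adjacent to $w$ is an end of $\Gamma$. The next vertex of $\Gamma$ then lies in $\In(w)$, and hence so does this end. Thus $\In(v)\cup\{v\}\subseteq\In(w)$. Symmetrically, $w\in\In(v)$ implies $v\in\Out(w)$. The mixed vertices, which exist by Step~2, can therefore be listed as $v_2,v_3,\dots$ so that the mixed vertices in $\In(v_i)$ are $v_2,\dots,v_{i-1}$.

By~\eqref{eq:inout}, each vertex of $\In(v_i)$ has an outgoing diagonal, which ends at the neighbour of $v_i$ in $\Out(v_i)$. Likewise each vertex of $\Out(v_i)$ has an incoming diagonal. So $\In(v_i)$ consists of all the sources together with $v_2,\dots,v_{i-1}$. Any two sources are adjacent on $P$ and $|\In(v_2)|\ge2$, so there are exactly two sources. In the same way there are exactly two sinks, and they are adjacent.

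Label the sources $0,1$ and the sinks $n,n+1$, both in counterclockwise order, and give $v_i$ the label $i$. Each set $\{0,\dots,i\}$ is a boundary path, so this is the labelling of an orientation. Every diagonal points to its larger label.
\end{proof}

\subsection{Removing the pendant diagonals}

Let $D\in T$ be pendant, with sides $S$ and $S'$ carrying $p$ and $q$ vertices. By Lemma~\ref{lem:adjacent}, the arcs of the diagonals in $S$ form a subtree that contains $r_D(T)$. Let $N_S$ be the set of its other $p-1$ nodes. Then
\begin{equation}\label{eq:partition}
[n]\setminus\{k_D\}=N_S\sqcup\{r_D(T)\}\sqcup N_{S'} .
\end{equation}
The set $N_S$ is the union, over the diagonals $D'\in T$ in $S$, of whichever of $K(D')$ and $[n]\setminus K(D')$ avoids $k_D$. So it depends only on the triangulation of $S$. Call $S$ \emph{steady} if $N_S$ is the same for all triangulations of $S$.

At least one side is steady. Indeed, two different values of $N_S$ cover at least $p$ nodes, and~\eqref{eq:partition} then leaves only one possibility for $N_{S'}$. It also follows from~\eqref{eq:partition} that $S$ is steady if and only if $r_D(T)$ does not depend on the triangulation of $S$.

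Fix a boundary edge $\rho$ of $P$. Define the \emph{front} of $D$ to be its steady side if there is only one, and the side not containing $\rho$ if both are steady. The other side is the \emph{back}.

\begin{lem}\label{lem:facing}
Two pendant diagonals $D,D'\in T$ with $r_D(T)=r_{D'}(T)$ cannot each lie in the front of the other.
\end{lem}

\begin{proof}
Suppose that they do, and change the triangulation of the back of $D$ arbitrarily. This region lies in the front of $D'$, so the foot of $D'$ does not change. The two feet agree if and only if no arc other than $D,D'$ separates $k_D$ from $k_{D'}$. By~\eqref{eq:partition}, a diagonal in the back of $D$ never separates these two nodes. Hence the feet still agree. So the foot of $D$ has not changed, and both sides of $D$ are steady. The same holds for $D'$. Then neither front contains $\rho$, although the two fronts cover $P$.
\end{proof}

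\begin{prop}\label{prop:systems}
For every tree system $K$, the polygon can be labelled according to an orientation $\A$ so that, after a permutation of $[n]$, we have $K=K_{\A,\eps}$ for a weak marking $\eps$. The pendant diagonals are the marked ones.
\end{prop}

\begin{proof}
For a pendant diagonal $D$ with front $S$, write $N_D=N_S$. Define
\[
K^\circ(D)=\begin{cases}
K(D)&\text{if $D$ is regular,}\\
N_D\cup\{k_D\}&\text{if $D$ is pendant and $K(D)=\{k_D\}$,}\\
[n]\setminus(N_D\cup\{k_D\})&\text{if $D$ is pendant and $K(D)=[n]\setminus\{k_D\}$.}
\end{cases}
\]
We show that $K^\circ$ is a tree system without pendant diagonals.

Fix $T$ and a cell of the dissection in Lemma~\ref{lem:shape}. The pendant diagonals in this cell have a common foot $r$. Draw an arrow across each of them from its front triangle to its back triangle. By Lemma~\ref{lem:facing}, at most one arrow leaves each triangle. Hence exactly one triangle of the cell has no outgoing arrow, and all arrows lead towards it. Assign the node $r$ to this triangle and the node $k_D$ to the front triangle of $D$.

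Doing this in every cell identifies the triangles of $T$ with $[n]$. A regular diagonal splits the nodes as it did before, and the nodes in the front of a pendant diagonal $D$ form the set $N_D\cup\{k_D\}$. So $K^\circ$ satisfies (S1), and its tree is the dual tree of $T$.

For pendant $D$ we have $\one_{K^\circ(D)}=\one_{K(D)}\pm\one_{N_D}$. The only arcs of $\tau(T)$ with exactly one node in $N_D$ are the arcs $D'$ in the front of $D$ that contain $r_D(T)$. Thus $\one_{N_D}$ is a linear combination of the corresponding vectors $\one_{K(D')}$. If such a $D'$ is pendant, then its front is strictly contained in the front of $D$, by Lemma~\ref{lem:facing}. List the regular diagonals of $T$ first, and then the pendant ones by increasing size of the front. In this order the change of basis from $K$ to $K^\circ$ is unitriangular. All determinants are therefore preserved, and $K^\circ$ satisfies (S2).

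By Proposition~\ref{prop:regular} we may assume that $K^\circ=K_\A$. Let $D=\{a<b\}$ be pendant for $K$. For each vertex $z$ on its front, the triangle $\{a,b,z\}$ has label $k_D$. There are at least two such vertices, so $k_D\in\{a,b\}$.

Suppose that $k_D=b$. Then all these $z$ exceed $b$. The path $\{0,\dots,b\}$ must therefore run from $b$ along the back of $D$ and end at $a$. Hence $D$ is the diagonal $D_b$ for the mark $\eps(b)=-$. Moreover $3\le b\le n-1$, because $D$ is not an ear. Symmetrically, if $k_D=a$, then $D=D_a$ for the mark $\eps(a)=+$, and $2\le a\le n-2$.

No element $k$ receives both marks, since the two diagonals would lie in a common triangulation and the leaf $k$ would lie on two arcs. Finally, $K(D)=\{k_D\}$ if and only if $k_D\in K_\A(D)$, that is, if and only if $k_D$ is up.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

One direction is Theorem~\ref{thm:construction}. For the other, by Proposition~\ref{prop:systems}, it remains to show that the pendant diagonals of a polytope $Q$ do not cross.

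Suppose that two of them cross. Their endpoints cut the boundary of $P$ into four arcs. Neither diagonal is an ear, so among any two consecutive arcs at least one contains a further vertex. Consequently two opposite arcs contain further vertices, and our diagonals are long diagonals of a hexagon inscribed in $P$. Triangulating the rest of $P$ gives a three-dimensional face $F$ of $Q$. By Lemma~\ref{lem:adjacent}, its edge directions involve only four coordinates, so $F$ is a translate of a generalized permutahedron in $\R^4$. Its trees are subtrees of those of $Q$, so both diagonals are pendant for $F$.

Apply Proposition~\ref{prop:systems} to $F$. For $n=4$, a weak marking with two marked elements has $\eps(2)=+$ and $\eps(3)=-$, with $2$ and $3$ on the same chain. After replacing $F$ by $-F$ if necessary, both are down. Eight of the facets are then
\[
\begin{array}{c|cccccccc}
D&02&13&24&35&04&15&03&25\\\hline
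K(D)&1&2&3&4&123&234&124&134
\end{array}
\]
Put $s_K(x)=x(K)-\min_{x'\in F}x'(K)$. Each of the four functions
\begin{align*}
&s_1+s_2-s_{123}-s_{124},&&s_3+s_4-s_{134}-s_{234},\\
&s_{124}+s_{234}-s_2-s_4,&&s_{123}+s_{134}-s_1-s_3
\end{align*}
is constant on $F$. In each of them, the last two terms belong to non-crossing diagonals and the first two belong to crossing diagonals. Evaluating at a vertex that lies on the last two facets shows that each constant is positive. But the four functions add up to zero. This contradiction completes the proof.\qed

\section{Proofs of Theorem~\ref{thm:count} and Proposition~\ref{prop:cambrian}}\label{sec:count}

A \emph{run} is a maximal interval of $\{2,\dots,n-1\}$ that lies on one chain. Two diagonals that join the chains cross if and only if their lower endpoints and their upper endpoints are in strictly opposite order. Let $k<l$ be marked. If they lie in the same run, then $D_k$ and $D_l$ cross exactly when $\eps(k)=+$ and $\eps(l)=-$. If they lie in different runs, then on each chain the endpoint of $D_k$ is at most that of $D_l$, and $D_k=D_l$ exactly when $l=k+1$, $\eps(k)=+$ and $\eps(l)=-$. Thus $\eps$ is a marking if and only if no $+$ precedes a $-$ within a run and no $+$ is directly followed by a $-$.

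We call $(\A,\eps)$ \emph{reduced} if $\eps$ is a marking and every $+$ at the end of a run is directly followed by a $+$.

\begin{lem}\label{lem:steady}
In the tree system $K_{\A,\eps}$ of a marking, the front of $D_k$, as defined in \S\ref{sse:A}, is steady. If $(\A,\eps)$ is reduced and $\eps(k)=+$, then the back is not steady.
\end{lem}

\begin{proof}
The foot of $D_k$ is the free label of its cell. To find it, start in the back triangle of $D_k$, and cross $D_j$ whenever the current triangle is $\Delta_j(T)$ with $D_j\in T$. This walk stays in the back, so the front is steady.

Now let $(\A,\eps)$ be reduced, let $\eps(k)=+$, and put $u=u(k)$. The back triangle can be $\{k,u,z\}$ for any $z>k$ other than $u$. Each label strictly between $k$ and $u$ is either unmarked or marked $+$. We exhibit two different feet.

Suppose that $u\ge n$. Then $n-1$ is unmarked, and $z=n-1$ gives the foot $n-1$. The choice $z\in\{n,n+1\}\setminus\{u\}$ gives the foot $n$.

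Suppose that $u<n$. The choices $z=n$ and $z=n+1$ give triangles with label $u$. At most one of them has a marked diagonal $D_u$ as a side, so $u$ occurs as a foot. If some $z$ between $k$ and $u$ is unmarked, it occurs as a foot too. Otherwise $\eps(u-1)=+$, and so $\eps(u)=+$ because the pair is reduced. In a triangulation containing $D_k$ and $D_u$, the node $u$ is a leaf and is not the foot.
\end{proof}

\begin{lem}\label{lem:normal}
Let $K$ be the tree system of a polytope. There is a unique choice of a reduced pair $(\A,\eps)$, of the vertex of $P$ labelled $0$, and of a permutation of $[n]$ that turns $K$ into $K_{\A,\eps}$.
\end{lem}

\begin{proof}
By \S\ref{sec:classification}, $K$ is represented by some marking. If the pair is not reduced, there is a $k$ with $\eps(k)=+$ such that $k+1$ is unmarked and lies on the other chain. Exchange the labels $k$ and $k+1$, both on $P$ and in $[n]$, and give the marked one of these two vertices the mark $-$. This is again the labelling of an orientation. Only the diagonal $\{k,k+1\}$ changes its direction, and all marked vertices keep their targets. So the tree system is unchanged, while the number of marks $+$ decreases. This proves existence.

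For uniqueness, take a reduced representation and direct each diagonal towards its larger label. We show that $K$ determines these directions. If $D$ is regular, then $K(D)$ is the node set of its right side. If $D=D_k$, then its front is its right side if and only if $|K(D)|=1$. By Lemma~\ref{lem:steady}, this determines the direction when only one side is steady. If both sides are steady, the same lemma gives $\eps(k)=-$, so $D$ points to the vertex labelled $k$.

That vertex can be recognized from $K$. The ear cutting off the vertex $i\in[n]$ splits off the node $i$, and the ears cutting off $0$ and $n+1$ split off the nodes $1$ and $n$. So the vertex labelled $k$ is the only one whose ear splits off $k_D$.

The directions determine the labelling: $0,1$ are the sources, $n,n+1$ are the sinks, and every other vertex $i$ has $i-1$ incoming diagonals. The ears then determine the permutation, and the pendant diagonals determine $\eps$.
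\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $b_n$ be the number of reduced pairs. By Theorem~\ref{thm:construction} and Lemma~\ref{lem:normal}, exactly $(n+2)\,n!\,b_n$ tree systems come from polytopes. The automorphism group of the associahedron is dihedral of order $2(n+2)$ \cite[Lemma~2.2]{CSZ}. Hence each fan gives rise to $2(n+2)$ tree systems, and there are $n!\,b_n/2$ fans. The $2^{n-2}$ pairs with $\eps=0$ account for $n!\,2^{n-3}$ of them.

To compute $b_n$, choose the chain and the mark of $2,3,\dots$ in turn. After $\ell$ steps, let $\alpha_\ell$ count the choices whose current run has no $+$. Let $\beta_\ell$ count those whose current run has a $+$ but does not end in one, and let $\gamma_\ell$ count those that end in $+$. Then $(\alpha_1,\beta_1,\gamma_1)=(2,0,2)$ and
\[
\alpha_{\ell+1}=4\alpha_\ell+2\beta_\ell,\qquad
\beta_{\ell+1}=\beta_\ell+\gamma_\ell,\qquad
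\gamma_{\ell+1}=2(\alpha_\ell+\beta_\ell+\gamma_\ell).
\]
By induction $\gamma_\ell=\alpha_\ell$. So $(\alpha_\ell,\beta_\ell)$ evolves by the matrix $\left(\begin{smallmatrix}4&2\\1&1\end{smallmatrix}\right)$, which has trace $5$ and determinant $2$. Since $b_n=\alpha_{n-2}+\beta_{n-2}$, we get $b_3=2$, $b_4=10$ and $b_n=5b_{n-1}-2b_{n-2}$. Therefore $b_n=2a_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cambrian}]
Let the normal fan of $Q$ be $\N(\A,\eps)$. It is Cambrian if and only if no diagonal is pendant, that is, if and only if $\eps=0$.

(a)$\Leftrightarrow$(b): The quadrilaterals at the vertex $T$ correspond to the pairs of diagonals of $T$ that do not share a triangle. If $\eps=0$, the arcs of such a pair are disjoint, so the two edges are orthogonal. If $D\in T$ is pendant, then its foot lies on an arc from each side of $D$. These two arcs give a quadrilateral with non-orthogonal edges.

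(a)$\Rightarrow$(c): This is~\eqref{eq:HL}.

(c)$\Rightarrow$(a): We may assume that $Q$ itself is obtained by removing inequalities. Suppose that $\eps\ne0$. Then some marked $k$ is not a target. Otherwise $u$ would permute the marked elements, and the marked diagonals would contain a non-crossing cycle of length at least three. Such a cycle visits its vertices in their cyclic order on $P$, so it changes chain at most twice. But each of its edges joins the two chains.

Let $a,b$ be the neighbours of $u(k)$ on $P$, and let $T$ contain the triangle $\{a,k,b\}$, which has label $k$. No side of this triangle is marked, since $\{a,b\}$ crosses $D_k$ and $k$ is not a target. The coordinate $x_k$ of the vertex $T$ is determined by $x([n])$ and by the facet equations of the sides of this triangle. These are the same for $Q$ as for the polytope~\eqref{eq:HL}. So $x_k=pq$ if $k$ is down and $x_k=n+1-pq$ if $k$ is up, where $p,q$ count the vertices on the two sides of $D_k$. As $p,q\ge2$, we have $pq\ge p+q=n$.

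On the other hand, the inequality of the facet $D_k$ is $x_k\le n$ if $k$ is down and $x_k\ge1$ if $k$ is up. It holds strictly at $T$ because $D_k\notin T$. So $pq<n$, a contradiction.
\end{proof}

\section{Cyclohedra and proofs for Subsection~\ref{sse:B}}\label{sec:cyclo}

\begin{proof}[Proof of Theorem~\ref{thm:cycloA}]
Index the facets of $Q$ by the non-empty proper cyclic intervals $J$ of $\mathbb Z/n$, as in~\cite{CD}. A set of facets has a common point if and only if any two of its intervals are nested, or are disjoint and non-adjacent. As in \S\ref{sec:classification}, the facet $J$ has a normal vector $\one_{K(J)}$, and the edge directions at each vertex form a tree. Write $(a,c)$ for the open cyclic interval from $a$ to $c$, and $J_a$ for the complement of $\{a\}$.

The facet $J_a$ is an associahedron. By the argument of Lemma~\ref{lem:adjacent}, its arcs at any vertex form a connected graph. Hence $K(J_a)$ is a singleton or the complement of a singleton.

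Let $a,b,c$ be distinct and in cyclic order. Choose a maximal compatible family of subintervals in each of $(a,b)$, $(b,c)$ and $(c,a)$. The corresponding facets meet in a hexagon, whose edges lie, in cyclic order, on the facets
\[
J_a,\quad(a,c),\quad J_c,\quad(c,b),\quad J_b,\quad(b,a).
\]
A hexagon has at least three edge directions. So its plane is parallel to the span of the $e_i-e_j$ with $i,j$ in a three-element set $N$. The six sets $K(J)\cap N$ run through the non-empty proper subsets of $N$, and consecutive sets are nested. In particular their sizes alternate.

It follows that the sets $K(J_a)$ are all singletons or all complements of singletons. They are distinct. After a permutation of the coordinates, and after replacing $Q$ by $-Q$ if necessary, we thus have $K(J_a)=[n]\setminus\{a\}$ for all $a$. In the hexagon above, this forces $N=\{a,b,c\}$ and $K((a,c))\cap N=\{b\}$.

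Now let $J=(a,c)$ with $a\ne c$. Letting $b$ run through $J$ shows that $J\subseteq K(J)$ and $a,c\notin K(J)$. If $d\notin J\cup\{a,c\}$, then a hexagon for $a,c,d$ lies in the facet $J$. So $\one_{K(J)}$ is constant on $\{a,c,d\}$, and $d\notin K(J)$. Hence $K(J)=J$ for all $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycloB}]
Let $P$ be a regular $(2n+2)$-gon. The half-turn exchanges $k$ and $\bar k$ for $2\le k\le2n-1$. It also exchanges $0$ with $2n$, and $1$ with $2n+1$. Let $\bar T$ be the image of $T$. The half-turn maps $\Delta_i(T)$ to $\Delta_{\bar\imath}(\bar T)$ and $D_k$ to $D_{\bar k}$, and it preserves $\kappa$. Hence
\[
y_i(T)+y_{\bar\imath}(\bar T)=C_i,
\]
where $C_i=2n+1$ for $2\le i\le 2n-1$, and where $C_1=C_{2n}$ is the value of $\kappa$ on the edge $\{0,1\}$ and the set of all other boundary edges. Also $t_k+t_{\bar k}=2n+1$. So the affine involution $\theta(x)_i=C_i-x_{\bar\imath}$ maps $M_{\A,\eps}(T)$ to $M_{\A,\eps}(\bar T)$.

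Intersect the associahedron of Theorem~\ref{thm:construction} with the fixed space of $\theta$. A face has a fixed point in its relative interior if and only if it is invariant under $\theta$. The faces of the intersection thus correspond to the centrally symmetric sets of non-crossing diagonals. So the intersection is a cyclohedron with the stated vertices.

An edge of this cyclohedron is either an edge of the associahedron, or the fixed segment of a two-dimensional face in which $\theta$ exchanges two adjacent edges. In both cases it is parallel to a vector $(e_i-e_j)+(e_{\bar\jmath}-e_{\bar\imath})$. These are the edge directions of $\Perm(B_n)$.

Use $x_1,\dots,x_n$ as coordinates on the fixed space. Let $D$ be an unmarked diagonal with $p\le n$ vertices on one side. The $p$ triangles on this side do not include two with labels $i$ and $\bar\imath$, so the normal of the facet $D$ has exactly $p$ non-zero coordinates. In the Cambrian case, a facet normal to a coordinate axis therefore has $p=1$. It is a cyclohedron, and so it is not a product of polytopes of positive dimension. In contrast, a marked facet $x_k=t_k$ has $2\le p<n$, because $D_k\ne D_{\bar k}$. It is the product of an associahedron of dimension $p-1$ and a cyclohedron of dimension $n-p$. This proves the last assertion.
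\end{proof}

\section{Remarks and questions}\label{sec:remarks}

\subsection{On lattice quotients}

An essential quotient fan of the weak order has both $\one_{\{1,\dots,j\}}$ and its opposite among its rays, for $1\le j<n$; see~\cite{PS,APR}. In $\N(\A,0)$ these are the only pairs of opposite rays~\cite{CSZ}. A mark destroys one of the $n-3$ pairs with $2\le j\le n-2$, and the ray it creates belongs to a singleton or its complement. Hence, for $\eps\ne0$, no permutation of the coordinates turns $\N(\A,\eps)$ into a quotient fan. In particular these polytopes are not among those of~\cite{PS,PPR}.

\subsection{On removing facets}

Proposition~\ref{prop:cambrian} needs the hypothesis that $Q$ is a generalized permutahedron. For $n\ge4$, take Loday's associahedron and replace $x_1\ge1$ by the inequality $x_1+x_3\ge3$ of the permutahedron.

The result is again an associahedron with integer vertices. To see this, note that the edges leaving the facet $x_1=1$ are parallel to $e_1-e_2$, and that no other inequality involves $x_1$ without $x_2$. So this facet can be moved to $x_1=-C$, for any $C>0$, without changing the combinatorial type. For large $C$ its vertices satisfy $x_1+x_3<3$. Every other vertex has either $x_1\ge3$ and $x_3\ge1$, or $x_1=2$ and $x_3\ge3$. Now Lemma~\ref{lem:shave} applies.

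The new facet is an ear with normal $\one_{\{1,3\}}$, so this polytope is not a generalized permutahedron. Which sets of facet inequalities of $\Perm(A_{n-1})$ define an associahedron when no condition is imposed on the edges?

\subsection{On other types}

We have not classified the cyclohedra whose edges are parallel to roots of type $B_n$, and we do not claim that Theorem~\ref{thm:cycloB} gives all of them. A special case of this question was studied by J.~Almeter~\cite{Al}. The edge directions at a vertex now form a signed graph that may contain a cycle, so Lemma~\ref{lem:shape} does not carry over. The same question can be asked for the generalized associahedron of any finite Coxeter group.

\begin{thebibliography}{99}

\bibitem{APR} D.~Albertin, V.~Pilaud and J.~Ritter, \emph{Removahedral congruences versus permutree congruences}, Electron. J. Combin. \textbf{28} (2021), Paper 4.8.

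\bibitem{Al} J.~Almeter, \emph{P-graph associahedra and hypercube graph associahedra}, Ph.D. thesis, North Carolina State University, 2022, arXiv:2211.02113.

\bibitem{BHLT} N.~Bergeron, C.~Hohlweg, C.~Lange and H.~Thomas, \emph{Isometry classes of generalized associahedra}, S\'em. Lothar. Combin. \textbf{61A} (2009).

\bibitem{CD} M.~Carr and S.~Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{CSZ} C.~Ceballos, F.~Santos and G.~M.~Ziegler, \emph{Many non-equivalent realizations of the associahedron}, Combinatorica \textbf{35} (2015), 513--551.

\bibitem{DHV} S.~Devadoss, T.~Heath and W.~Vipismakul, \emph{Deformations of bordered surfaces and convex polytopes}, Notices Amer. Math. Soc. \textbf{58} (2011), 530--541.

\bibitem{HL} C.~Hohlweg and C.~Lange, \emph{Realizations of the associahedron and cyclohedron}, Discrete Comput. Geom. \textbf{37} (2007), 517--543.

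\bibitem{HLT} C.~Hohlweg, C.~Lange and H.~Thomas, \emph{Permutahedra and generalized associahedra}, Adv. Math. \textbf{226} (2011), 608--640.

\bibitem{HPS} C.~Hohlweg, V.~Pilaud and S.~Stella, \emph{Polytopal realizations of finite type $\mathbf g$-vector fans}, Adv. Math. \textbf{328} (2018), 713--749.

\bibitem{LP} C.~Lange and V.~Pilaud, \emph{Associahedra via spines}, Combinatorica \textbf{38} (2018), 443--486.

\bibitem{Lo} J.-L.~Loday, \emph{Realization of the Stasheff polytope}, Arch. Math. \textbf{83} (2004), 267--278.

\bibitem{PPR} A.~Padrol, V.~Pilaud and J.~Ritter, \emph{Shard polytopes}, Int. Math. Res. Not. (2023), 7686--7796.

\bibitem{PS} V.~Pilaud and F.~Santos, \emph{Quotientopes}, Bull. Lond. Math. Soc. \textbf{51} (2019), 406--420.

\bibitem{Po} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{PRW} A.~Postnikov, V.~Reiner and L.~Williams, \emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

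\bibitem{Re} N.~Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205} (2006), 313--353.

\bibitem{SS} S.~Shnider and S.~Sternberg, \emph{Quantum groups: from coalgebras to Drinfeld algebras}, International Press, 1993.

\end{thebibliography}

\end{document}
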